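\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\varphi}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}

\title{The Lifshitz-Slyozov-Wagner initial-value problem\\
with infinitely many particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LSW model of Ostwald ripening is known to be well posed when the number
of particles and their total volume are both finite. We remove both
assumptions. A solution with initial volume distribution $\nu_0$ exists if
and only if $\int\min(v,v^{1/3})\,d\nu_0<\infty$. It is unique, and depends
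continuously on the data, on an explicit dense $G_\delta$ subset of this
class that contains every distribution of finite surface energy. Uniqueness
comes from a weighted maximum principle for the linearized particle system,
whose constants depend neither on time nor on the number of particles.
\end{abstract}

\section{Introduction}

In the model of Lifshitz and Slyozov \cite{LS} and Wagner \cite{Wa},
spherical particles exchange mass through a mean field $\theta(t)$. In
suitable units the volume of each particle obeys
\begin{equation}\label{1ode}
\frac{dv}{dt}=\theta(t)v^{1/3}-1
\end{equation}
until it reaches zero and the particle disappears. We call $v^{1/3}$ the
radius, and write $N(t)$ for the number of existing particles and $R(t)$ for
the sum of their radii. Conservation of volume leads to
\begin{equation}\label{1theta}
\theta(t)=N(t)/R(t).
\end{equation}

Niethammer and Pego \cite{NP1} proved existence, uniqueness and locally
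Lipschitz dependence on the data when the initial volume distribution is a
probability measure with compact support. Lauren\c{c}ot \cite{La} treated
integrable densities, and the theory was extended in \cite{NP2} to all
probability measures with finite first moment. A variant with singular
coefficients is studied in \cite{ENV}. To our knowledge, all earlier
uniqueness theorems for \eqref{1ode}--\eqref{1theta} assume that both the
number of particles and their total volume are finite.

Neither assumption is dictated by the model. The evolution is a gradient
flow of the surface energy, the sum of $v^{2/3}$ over all particles; see
\cite{Sch}, where compactness of solutions is obtained in that framework.
Finite energy controls neither the number of small particles nor the volume
of large ones. Our purpose is to determine exactly which data admit a
solution, and to prove well-posedness in the whole energy class.

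Following \cite{NP1}, we rank the particles by size, but we allow the rank
$\F$ to be unbounded. A {\it volume ordering} is a decreasing, right
continuous function $v_0\colon(0,\infty)\to[0,\infty)$ that tends to zero at
infinity and is not identically zero. (Monotonicity is never meant to be
strict.) Volume orderings correspond to the nonzero Borel measures on
$(0,\infty)$ that are finite on every half-line $(y,\infty)$, $y>0$. We write
$\|\cdot\|$ for the norm of $L^1(0,\infty)$.

The {\it stopped solution} of \eqref{1ode} solves the equation up to the
first time it equals zero, and is zero from then on. A {\it solution} with
data $v_0$ is a pair $(\theta,v)$ with $\theta\in L^1_\loc([0,\infty))$, such
that $v(\cdot,\F)$ is the stopped solution starting from $v_0(\F)$ for every
$\F$, and
\begin{equation}\label{1vol}
v(t,\cdot)-v_0\in L^1(0,\infty),\qquad
\int_0^\infty\bigl(v(t,\F)-v_0(\F)\bigr)\,d\F=0
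\end{equation}
for all $t\ge0$. For finite total volume this is the usual conservation law.
In this notation
\[
N(t)=|\{\F\mid v(t,\F)>0\}|,\qquad R(t)=\int_0^\infty v(t,\F)^{1/3}\,d\F .
\]

Put $\omega(v)=\min(v,v^{1/3})$. Let $\X$ be the set of volume orderings
with $\omega(v_0)\in L^1$, with the metric
$\|\omega(v_0)-\omega(\tilde v_0)\|$. For $v_0\in\X$ we measure the surface
energy carried by radii near $b>0$ by
\[
E(b)=\int_0^\infty\min\bigl(b\,v_0^{1/3},\,v_0/b\bigr)\,d\F .
\]
We prove the following results.

\begin{theorem}[Global existence]\label{T.ex}
A volume ordering $v_0$ admits a solution if and only if $v_0\in\X$. For
every solution, $N(t)$ and $R(t)$ are finite and positive for all $t>0$, and
\eqref{1theta} holds almost everywhere.
\end{theorem}

\begin{theorem}[Uniqueness]\label{T.un}
The solution with data $v_0\in\X$ is unique if
\begin{equation}\label{1U}
\liminf_{b\to0}E(b)=0 .
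\end{equation}
In particular, it is unique if
$\int_{\{v_0\le1\}}v_0^{2/3}\,d\F<\infty$.
\end{theorem}

\begin{theorem}[Continuous dependence]\label{T.cd}
Let $v_0\in\X$ satisfy \eqref{1U}, and let $(\theta,v)$ be its solution. If
$v_0^n\to v_0$ in $\X$ and $(\theta_n,v_n)$ are any solutions with data
$v_0^n$, then for every $T>0$,
\[
\sup_{0\le t\le T}\|(v_n(t,\cdot)-v_0^n)-(v(t,\cdot)-v_0)\|\to0 .
\]
In particular, $\|v_0^n-v_0\|\to0$ implies
$\sup_{t\le T}\|v_n(t,\cdot)-v(t,\cdot)\|\to0$.
\end{theorem}

The second sentence of Theorem~\ref{T.un} follows from the first by
dominated convergence, since the integrand of $E$ is at most $v_0^{2/3}$.
As $\omega(v)\le v^{2/3}$, the problem is well posed for all data of finite
surface energy. For a finite number of particles the answer is complete:
the problem is well posed if $R(0)<\infty$, and has no solution otherwise.
Since each $E(b)$ is continuous on $\X$, condition \eqref{1U} defines a
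dense $G_\delta$ set.

To compare with earlier results, consider a number density that behaves
like $v^{-1-a}$. At infinity, \cite{NP2} needs $a>1$, and we obtain
well-posedness in the optimal range $a>1/3$. At zero, \cite{NP2} needs
$a<0$; we obtain existence in the optimal range $a<1$, and uniqueness for
$a<2/3$. We have not been able to decide whether uniqueness holds on all of
$\X$, for example when $2/3\le a<1$. Also, Theorem~\ref{T.cd} asserts
continuity only, not a Lipschitz bound.

The difficulty with uniqueness is that a system of infinitely many particles
may coarsen through infinitely many scales before any positive time. A
Gronwall estimate loses a factor on each scale, and this factor is large
when many particles stay near the critical radius $1/\theta$. We use
finite particle systems and segments of initial data, as in \cite{NP1}, but
replace the Gronwall estimate by a monotone quantity. Plot an infinitesimal
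change in the volumes against the radii. We show that the largest slope of a
chord of this graph, suitably weighted, cannot increase
(Lemma~\ref{L.max}). The weighted slope scales like the square of the surface
energy. Two solutions with the same data are then compared just after the
particles of radius well below $b$ have vanished, when this quantity is of
order $E(b)^2$.

The results can also be stated for measures. Let $\M$ be the set of nonzero
Borel measures $\nu$ on $(0,\infty)$ with $\int\omega\,d\nu<\infty$. We say
$\nu_n\to\nu$ if $\int\zeta\omega\,d\nu_n\to\int\zeta\omega\,d\nu$ for all
bounded continuous $\zeta$.

\begin{theorem}\label{T.meas}
For every $\nu_0\in\M$ there exist $\theta\in L^\infty_\loc((0,\infty))$ and
a continuous curve $t\mapsto\nu_t$ from $[0,\infty)$ to $\M$, starting at
$\nu_0$, such that
\[
\theta(t)\int v^{1/3}\,d\nu_t=\nu_t((0,\infty))<\infty
\]
for almost every $t$, and
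\begin{equation}\label{1weak}
\int_0^\infty\!\!\int\bigl(\D_t\zeta+(\theta(t)v^{1/3}-1)\D_v\zeta\bigr)
\,d\nu_t(v)\,dt=0
\end{equation}
for all $\zeta\in C_c^\infty((0,\infty)^2)$. The pair $(\theta,\nu)$ is
unique if the volume ordering of $\nu_0$ satisfies \eqref{1U}, in particular
if $\int_{(0,1]}v^{2/3}\,d\nu_0<\infty$.
\end{theorem}

In section 5 we show that \eqref{1vol} cannot simply be replaced by
\eqref{1theta}: with that change, uniqueness fails for all data in $\X$ with
infinitely many particles.

\section{A priori bounds and existence}

We shall mostly work with the time variable $\tau=\int_0^t\theta$, in which
\eqref{1ode} reads
\begin{equation}\label{2ode}
\frac{dv}{d\tau}=v^{1/3}-\rho(\tau),
\end{equation}
with $\rho=1/\theta$. A {\it $\tau$-solution} $(\rho,v)$ is defined like a
solution, with \eqref{2ode} in place of \eqref{1ode} and with
$0\le\rho\in L^1_\loc([0,\infty))$.

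Both equations have the form $v'=\alpha v^{1/3}-\beta$ with $\beta\ge0$.
Hence $(v^{2/3})'\le\frac23|\alpha|$, and
\begin{equation}\label{2up}
v(t,\F)^{1/3}\le v_0(\F)^{1/3}+\Bigl(\int_0^t|\alpha|\Bigr)^{1/2}.
\end{equation}
Stopped solutions do not cross, so $v(t,\cdot)$ is decreasing and right
continuous, and $N$ is decreasing. Under \eqref{2ode}, the gap between the
volumes of two existing particles increases with time.

\begin{lemma}\label{L.basic}
If $v_0$ admits a solution or a $\tau$-solution, then $v_0\in\X$. At
positive times, $N$ and $R$ are finite and positive, $R$ is continuous, and
$\alpha R=\beta N$ almost everywhere.
\end{lemma}

\begin{proof}
We write $t$ for the time in both cases. For $t>0$ we have
$\int_0^t\beta>0$. For a $\tau$-solution this holds because otherwise every
particle would grow, contrary to \eqref{1vol}.

By \eqref{1vol} and monotonicity, $v(t,\F)\to0$ as $\F\to\infty$, for every
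$t$. If $v(t,\F)>0$ for all $\F$, we may let $\F\to\infty$ in the integrated
equation to get $\int_0^t\beta=0$. So $N(t)<\infty$ for $t>0$. Moreover,
\eqref{1vol} gives $N(t)>0$ and $\int_{N(t)}^\infty v_0<\infty$.

There is a $t$ with $a=\int_0^t\alpha\ne0$, since for $\theta=0$ every
particle would shrink. The stopped solution $w$ starting from $x$ satisfies
$w(t)-x\sim ax^{1/3}$ as $x\to\infty$. Hence \eqref{1vol} implies that
$v_0^{1/3}$ is integrable near $\F=0$, and $v_0\in\X$.

The assertions about $R$ now follow from \eqref{2up}. Finally, Fubini's
theorem and \eqref{1vol} give $\int_{t_1}^{t_2}(\alpha R-\beta N)=0$ whenever
$0<t_1<t_2$.
\end{proof}

\begin{lemma}\label{L.bounds}
Let $(\rho,v)$ be a $\tau$-solution.
\begin{itemize}
\item[(a)] For each $\psi>0$, $\int_\psi^\infty v(\tau,\F)\,d\F$ is
decreasing in $\tau\ge0$, and $\int_0^\psi(v(\tau,\F)-v_0(\F))\,d\F\ge0$.
\item[(b)] Suppose $\underline v\le v_0\le\bar v$, where $\underline v$ is a
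volume ordering and $\int_0^1\bar v^{1/3}<\infty$. There is a constant
$C=C(T,\underline v,\bar v)$ such that on $(0,T]$,
\[
R\ge1/C,\qquad \rho\le C,\qquad |\D_\tau v|\le C+\bar v^{1/3}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{L.basic}, $\rho$ is the mean of the decreasing function
$v^{1/3}$ over $(0,N)$. Therefore
\[
\frac{d}{d\tau}\int_0^\psi(v-v_0)\,d\F
=\int_0^{\min(\psi,N)}(v^{1/3}-\rho)\,d\F\ge0,
\]
and (a) follows from \eqref{1vol}.

For (b), choose $\psi\le1$ with $c=\underline v(2\psi)>0$. For $\eps\le\psi$
and $\tau\le T$, part (a) and \eqref{2up} give
\[
0\le\int_0^{2\psi}(v-v_0)\,d\F\le
T\int_0^\eps(\bar v^{1/3}+T^{1/2})\,d\F+2\psi\,v(\tau,\eps)-\psi c .
\]
Fix $\eps$ so that the first term on the right is at most $\psi c/2$. Then
$v(\tau,\eps)\ge c/4$. This bounds $R$ from below and shows that $N\ge\eps$,
so $\rho\le\eps^{-1}\int_0^\eps v^{1/3}\,d\F$. The remaining bounds follow
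from \eqref{2up}.
\end{proof}

\begin{lemma}\label{L.time}
The substitutions $\tau=\int_0^t\theta$ and $t=\int_0^\tau\rho$, with
$\rho=1/\theta$, give a bijection between solutions and $\tau$-solutions.
\end{lemma}

\begin{proof}
By Lemma~\ref{L.basic}, $\theta$ and $\rho$ are locally bounded above and
away from zero at positive times. It remains to check that their integrals
over $(0,\infty)$ diverge.

Suppose $\int_0^\infty\theta<\infty$. By \eqref{2up}, every particle vanishes
in finite time, and for $t\ge1$ the function $v(t,\cdot)-v_0$ has the
integrable upper bound $C(1+v_0^{1/3})\one_{(0,N(1))}$. Fatou's lemma gives
$0\le-\int v_0$, which is false.

Suppose $\int_0^\infty\rho<\infty$. By Lemma~\ref{L.bounds}(a),
$\sup_\F v(\tau,\F)$ is bounded away from zero. So there are $\tau_0$ and
$\psi$ with $v(\tau_0,\psi)>\int_{\tau_0}^\infty\rho$. Then
$v(\tau,\F)-v(\tau_0,\F)\to\infty$ as $\tau\to\infty$, uniformly for
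$\F\le\psi$. This contradicts \eqref{1vol}, because the particles with
$\F>\psi$ have finite total volume.
\end{proof}

\begin{prop}\label{P.comp}
Let $v_0^n\to v_0$ in $\X$, and let $(\rho_n,v_n)$ be $\tau$-solutions with
data $v_0^n$. There is a $\tau$-solution $(\rho,v)$ with data $v_0$ such that,
along a subsequence,
\[
v_n-v_0^n\to v-v_0\quad\text{in $C([0,T],L^1)$ for every $T$.}
\]
The same statement holds for solutions in the time variable $t$.
\end{prop}

\begin{proof}
Pass to a subsequence whose distances to $v_0$ are summable. Then
$v_0^n\to v_0$ almost everywhere, and $\bar v=\sup_nv_0^n$ has
$\omega(\bar v)\in L^1$. After discarding finitely many terms, the $v_0^n$
also lie above a fixed volume ordering. By Lemma~\ref{L.bounds}(b) we may
assume that $\rho_n\to\rho\ge0$ weak-$*$ in $L^\infty(0,T)$ for every $T$, so
the primitives converge locally uniformly. Let $v(\cdot,\F)$ be the stopped
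solution of \eqref{2ode} with this $\rho$, starting from $v_0(\F)$.

Fix $\tau$, and a point $\F$ at which the data converge. If $v(\tau,\F)>0$,
then $v_n(\tau,\F)\to v(\tau,\F)$ by Gronwall's inequality. Otherwise let
$\tau_0\le\tau$ be the vanishing time of $v(\cdot,\F)$. The functions
$v_n(\cdot,\F)$ are uniformly Lipschitz, so $v_n(\tau_0,\F)\to0$. By
Lemma~\ref{L.bounds}(a), for every $P>\F$,
\begin{equation}\label{2tail}
\int_\F^\infty v_n(\tau,\cdot)\le\int_\F^\infty v_n(\tau_0,\cdot)
\le P\,v_n(\tau_0,\F)+\int_P^\infty v_n(\tau_0,\cdot).
\end{equation}
The last term is at most $\int_P^\infty\bar v$. Letting $n\to\infty$ and then
$P\to\infty$, we see that $v_n(\tau,\cdot)\to0$ on $(\F,\infty)$. Thus
$v_n(\tau,\cdot)\to v(\tau,\cdot)$ almost everywhere, for each $\tau$.

For $\tau,\tau'\le T$ we have
\[
|v_n(\tau,\cdot)-v_n(\tau',\cdot)|\le|\tau-\tau'|(C+\bar v^{1/3}),\qquad
\int_P^\infty v_n(\tau,\cdot)\le\int_P^\infty\bar v .
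\]
We use the first bound on $(0,P)$ and the second on $(P,\infty)$. They show
that $v_n-v_0^n$ converges in $L^1$ at each time, and is equicontinuous with
values in $L^1$. So the convergence is uniform on $[0,T]$, and the limit
satisfies \eqref{1vol}.

By Lemma~\ref{L.time}, the limit of the time changes $\int_0^\tau\rho_n$ is a
homeomorphism of $[0,\infty)$. Their inverses therefore converge locally
uniformly, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.ex}]
In view of Lemma~\ref{L.basic}, only existence remains. Orderings with
finitely many values are dense in $\X$, so by Proposition~\ref{P.comp} and
Lemma~\ref{L.time} it suffices to find $\tau$-solutions for these. We follow
the construction in \cite{NP1}.

List the positive values in increasing order, $0<v_1<\dots<v_k$, and let
$m_i$ be the length of the interval on which $v_i$ is taken. We solve
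\begin{equation}\label{2fin}
\dot v_i=r_i-\rho,\qquad r_i=v_i^{1/3},\qquad
\rho=\frac RN=\frac{\sum m_lr_l}{\sum m_l}.
\end{equation}
The sum $\sum m_iv_i$ is conserved and the gaps $v_{i+1}-v_i$ increase. If
$k\ge2$, it follows that $\rho-r_1$ is bounded away from zero. So $v_1$
vanishes in finite time, while the other volumes stay positive. We then
delete the first class and continue. The last class is stationary.
\end{proof}

\section{A maximum principle and uniqueness}

We first dispose of the case of finitely many particles, with no restriction
on their total volume.

\begin{lemma}\label{L.fin}
If $v_0\in\X$ and $N(0)<\infty$, the $\tau$-solution is unique.
\end{lemma}

\begin{proof}
Let $(\rho_k,v_k)$, $k=1,2$, be two $\tau$-solutions. Since we can restart at
any time, it suffices to show that they agree on some interval $[0,\sigma]$.
By Lemma~\ref{L.bounds}(b), there is $\delta>0$ with $\rho_k\ge2\delta$ on
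$[0,1]$. So $\D_\tau v_k\le-\delta$ whenever $0<v_k\le\delta^3$. If $\sigma'$
is the smaller of $\sigma\le1$ and the vanishing time of $v_k(\cdot,\F)$, it
follows that $v_k(\tau,\F)\ge\min(\delta^3,\delta(\sigma'-\tau))$ for
$\tau<\sigma'$. We can therefore fix $\sigma$ so that
\[
\int_0^\sigma v_k^{-2/3}\one_{\{v_k>0\}}\,d\tau\le\tfrac16
\qquad\text{for all $\F$ and $k=1,2$.}
\]

Put $t_k=\int_0^\tau\rho_k$ and $w_k=v_0+\int_0^\tau v_k^{1/3}-t_k$, so that
$v_k=\max(w_k,0)$. Where $\max(v_1,v_2)>0$ we have
$|v_1^{1/3}-v_2^{1/3}|\le|w_1-w_2|\max(v_1,v_2)^{-2/3}$. Hence for each $\F$,
on $[0,\sigma]$,
\[
|w_1-w_2+t_1-t_2|\le\tfrac13\max_{[0,\sigma]}|w_1-w_2| .
\]
Let $D=\max_{[0,\sigma]}|t_1-t_2|$. Then $|w_1-w_2|\le3D/2$, so the right
side is at most $D/2$.

Suppose $D>0$, and say $t_1-t_2=D$ at some time. At that time
$w_1\le w_2-D/2$ for all $\F$. So $v_1\le v_2$, with strict inequality where
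$v_2>0$. This contradicts \eqref{1vol}. Hence $D=0$ and the solutions agree.
\end{proof}

Next we consider the finite system \eqref{2fin} on a time interval in which
no class vanishes. Sums run over the existing classes. Define
\begin{gather*}
A_i=\frac1N\sum_{l<i}m_l(r_i-r_l),\qquad
B_i=\frac1N\sum_{l>i}m_l(r_l-r_i),\\
H_i=\sum_lm_lr_l\min\Bigl(1,\frac{r_l^2}{r_i^2}\Bigr).
\end{gather*}
Then $A_i-B_i=r_i-\rho$. The weights $H_i$ decrease with $i$, and $H_i=R$ for
the smallest existing class.

\begin{lemma}\label{L.H}
We have $\displaystyle\dot H_i\le-\frac{2A_i}{3r_i^3}H_i$.
\end{lemma}

\begin{proof}
Write
\[
r_i^2H_i=\sum_lm_lv_l-\sum_{l>i}m_lr_l(r_l^2-r_i^2).
\]
The first sum is constant. Since $\dot r_l=(r_l-\rho)/(3r_l^2)$, we find
\[
-\frac{d}{d\tau}(r_i^2H_i)
=\frac13\sum_lm_l(r_l-\rho)\Bigl(1-\frac{r_i^2}{r_l^2}\Bigr)_+
+\frac{2\rho}{3r_i}NB_i .
\]
The sum on the right is nonnegative, because $\sum m_l(r_l-\rho)=0$ and the
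last factor increases with $r_l$. Also $\rho N=R\ge H_i$. Therefore
\[
\frac{\dot H_i}{H_i}\le-\frac{2B_i}{3r_i^3}-\frac{2(r_i-\rho)}{3r_i^3}
=-\frac{2A_i}{3r_i^3}. \qedhere
\]
\end{proof}

A variation $\xi$ of the volumes that preserves total volume satisfies
\begin{equation}\label{3lin}
\dot\xi_i=\frac{\xi_i}{3r_i^2}-\gamma(\tau),\qquad\sum_im_i\xi_i=0,
\end{equation}
where $\gamma$, the variation of $\rho$, does not depend on $i$. For
$i\ne j$ let
\[
y_{ij}=y_{ji}=\frac{\xi_j-\xi_i}{r_j-r_i}.
\]

\begin{lemma}[Maximum principle]\label{L.max}
For every solution of \eqref{3lin}, the quantity
\[
K(\tau)=\max_{i<j}H_i^2|y_{ij}|
\]
is decreasing. Moreover, $\sum m_j|\xi_j|\le2K/R$.
\end{lemma}

\begin{proof}
Let $i<j$, and put
$e=\xi_i-y_{ij}(r_i-\rho)=\xi_j-y_{ij}(r_j-\rho)$. Differentiating
$\xi_j-\xi_i=y_{ij}(r_j-r_i)$ gives
\[
(r_j-r_i)\dot y_{ij}=\frac e3\Bigl(\frac1{r_j^2}-\frac1{r_i^2}\Bigr).
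\]
The constraint in \eqref{3lin} and the definition of $\rho$ yield
\[
Ne=\sum_lm_l\bigl(\xi_i-\xi_l-y_{ij}(r_i-r_l)\bigr)
=\sum_{l\ne i}m_l(r_i-r_l)(y_{il}-y_{ij}).
\]
Hence
\begin{equation}\label{3y}
\dot y_{ij}=\frac{c_{ij}}N\sum_{l\ne i}m_l(r_i-r_l)(y_{ij}-y_{il}),\qquad
0<c_{ij}=\frac{r_i+r_j}{3r_i^2r_j^2}\le\frac2{3r_i^3}.
\end{equation}

The function $K$ is the maximum of the finitely many smooth functions
$\pm H_i^2y_{ij}$. It suffices to show that any one of them which attains the
maximum has a nonpositive derivative at that time. Changing the sign of
$\xi$ if necessary, suppose $H_i^2y_{ij}=K$ with $i<j$.

For $l>i$ we have $y_{il}\le K/H_i^2=y_{ij}$, so these terms of \eqref{3y}
are nonpositive. For $l<i$ we have $|y_{il}|\le K/H_l^2\le K/H_i^2=y_{ij}$.
Therefore
\[
\dot y_{ij}\le2c_{ij}A_iy_{ij}\le\frac{4A_i}{3r_i^3}\,y_{ij},
\]
and Lemma~\ref{L.H} gives $\frac{d}{d\tau}(H_i^2y_{ij})\le0$.

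For the last assertion, let $i$ be the smallest class. Then $H_i=R$, so
$|\xi_j-\xi_i|\le Kr_j/R^2$ and $\sum m_j|\xi_j-\xi_i|\le K/R$. The
constraint then gives $N|\xi_i|\le K/R$, and we add the two bounds.
\end{proof}

\begin{prop}\label{P.stab}
Let $v^\lambda$, $0\le\lambda\le1$, be finite systems with the same weights
$m_i$ and the same total volume, whose initial values
$0<v_1^\lambda(0)<\dots<v_k^\lambda(0)$ are affine in $\lambda$. Suppose that
at time $0$, for all $\lambda$ and all $i<j$,
\[
|\D_\lambda v_j^\lambda-\D_\lambda v_i^\lambda|
\le L\,(r_j^\lambda-r_i^\lambda),\qquad R^\lambda\le R_0 .
\]
Then for all $\tau\ge0$,
\begin{equation}\label{3stab}
\sum_im_i|v_i^1(\tau)-v_i^0(\tau)|
\le\frac{2LR_0^2}{\min_\lambda R^\lambda(\tau)} .
\end{equation}
\end{prop}

\begin{proof}
We may assume $k\ge2$. Let $\tau_1(\lambda)<\dots<\tau_{k-1}(\lambda)$ be the
vanishing times. On $[0,\tau_1]$ we can use $r_1$ as independent variable:
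\[
\frac{d\tau}{dr_1}=\frac{3r_1^2}{r_1-\rho},\qquad
\frac{dv_j}{dr_1}=\frac{3r_1^2(r_j-\rho)}{r_1-\rho}\quad(j\ge2).
\]
Since $\rho>r_1$, this system is real analytic up to and including $r_1=0$.
So $\tau_1$ and $v_j(\tau_1)$ are analytic in $\lambda\in[0,1]$. By
induction the same holds at each later vanishing time, and $v^\lambda(\tau)$
is jointly continuous in $(\lambda,\tau)$.

Between vanishing times, $\xi=\D_\lambda v^\lambda$ solves \eqref{3lin}. For
$j>i$ the chain rule gives the one-sided limits
\[
\xi_j(\tau_i\pm)=\frac{d}{d\lambda}\bigl[v_j^\lambda(\tau_i(\lambda))\bigr]
-\bigl(r_j-\rho(\tau_i\pm)\bigr)\tau_i'(\lambda).
\]
The jump does not depend on $j$, so the slopes $y$ between surviving classes
are continuous across $\tau_i$. So are their weights $H$, since a class of
radius zero contributes nothing to them. Lemma~\ref{L.max} therefore gives
$K(\tau)\le K(0)\le LR_0^2$, and
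\[
\sum_jm_j|\D_\lambda v_j^\lambda(\tau)|\le2LR_0^2/R^\lambda(\tau)
\]
whenever $\tau$ is not a vanishing time. (Once a single class is left,
$\xi=0$.)

By analyticity, for all but finitely many $\tau$ the equations
$\tau_i(\lambda)=\tau$ have only finitely many roots. For such $\tau$ we
integrate in $\lambda$ to obtain \eqref{3stab}. The remaining times follow by
continuity.
\end{proof}

To apply this estimate, we need early times at which the flow has distorted
the data by a bounded amount. For $v_0\in\X$ put
\[
V_b=\int_{\{v_0\le b^3\}}v_0\,d\F,\qquad
R_b=\int_{\{v_0>b^3\}}v_0^{1/3}\,d\F .
\]
We call $b>0$ a {\it good scale} if $V_b\le2b^2R_b$. Note that this forces
$R_b>0$.

\begin{lemma}\label{L.good}
If \eqref{1U} holds, there is a sequence of good scales $b\to0$ along which
$E(b)\to0$.
\end{lemma}

\begin{proof}
The function $E$ is continuous and positive. Let $b$ minimize it on
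$[\eps,1]$. As $\eps\to0$ we have $E(b)\to0$, and hence $b\to0$. When
$b\le\frac12$,
\[
0\le E(2b)-E(b)\le bR_b-\frac{V_b}{2b}. \qedhere
\]
\end{proof}

Given a $\tau$-solution $(\rho,v)$, let $w(\cdot,x)$ be the stopped solution
of \eqref{2ode} starting from an arbitrary $x\ge0$, and let $\bar\tau(x)$ be
its vanishing time. Thus $v(\tau,\F)=w(\tau,v_0(\F))$.

\begin{lemma}\label{L.van}
If $b$ is a good scale, then
\[
\bar\tau(b^3/8)\le10b^2,\qquad
\int_0^{\bar\tau(b^3/8)}\rho\,d\tau\le13b^3 .
\]
\end{lemma}

\begin{proof}
For $\tau<\bar\tau(b^3/8)$ let $p=w(\tau,b^3/8)^{1/3}$ and
$q=w(\tau,b^3)^{1/3}$. Every radius satisfies $(r^2)'=\frac23(1-\rho/r)$, and
the right side increases with $r$. So wherever $v_0>b^3$ we have
$v^{2/3}-v_0^{2/3}\ge q^2-b^2$, and by convexity
\[
v-v_0\ge\tfrac32v_0^{1/3}(q^2-b^2).
\]
Now \eqref{1vol} gives $\frac32(q^2-b^2)R_b\le V_b$, so
$q^2\le\frac73b^2$. Consequently
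\[
\frac{d}{d\tau}\log(q^2-p^2)=\frac{2\rho}{3pq(p+q)}\ge\frac{\rho}{3q^3}
\ge\frac{\rho}{7b^2q}.
\]
The quantity $q^2-p^2$ starts at $\frac34b^2$ and stays below $\frac73b^2$.
Hence
\[
\int_0^\tau\frac\rho q\le7b^2\log\frac{28}9<8b^2 .
\]
It follows that $\tau=\frac32(q^2-b^2)+\int_0^\tau\rho/q\le10b^2$ and
$\int_0^\tau\rho\le8\sqrt{7/3}\,b^3\le13b^3$.
\end{proof}

The next proof uses the concavity of $w(\tau,\cdot)$ where it is positive, a
known property of the LSW flow; see \cite{Co}.

\begin{lemma}\label{L.match}
Let $(\rho_k,v_k)$, $k=1,2$, be $\tau$-solutions with the same data, and let
$b$ be a good scale. There are $X\in(b^3/16,b^3/8)$ and times
$\sigma_k\le10b^2$ such that the functions $f_k=w_k(\sigma_k,\cdot)$ are
continuous, vanish on $[0,X]$, and satisfy
\begin{equation}\label{3f}
1\le f_k'(x)\le C,\qquad f_k'(x)-1\le Cb^2x^{-2/3}\qquad\text{for $x>X$.}
\end{equation}
Here $C$ is an absolute constant.
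\end{lemma}

\begin{proof}
The functions $G_k(x)=\int_0^{\bar\tau_k(x)}\rho_k$ are increasing on
$(0,b^3/8]$, with values in $[0,13b^3]$. So there is $X\in(b^3/16,b^3/8)$ at
which both are differentiable and $G_1'(X)+G_2'(X)\le26\cdot16=416$. Put
$\sigma_k=\bar\tau_k(X)$. Then $f_k=0$ on $[0,X]$.

For $x>X$ and $\tau\le\sigma_k$ we have $w_k(\tau,x)\ge x-X$, because gaps
increase. Moreover
\[
f_k'(x)=\exp\int_0^{\sigma_k}\tfrac13w_k(\tau,x)^{-2/3}\,d\tau .
\]
Thus $f_k'\ge1$ and $f_k'$ is decreasing. Since $\D_\tau w_k\ge-\rho_k$, we
have $f_k(x)\le G_k(x)-G_k(X)$ for $X<x\le b^3/8$. Hence $f_k$ is continuous
at $X$, and concavity gives $f_k'\le G_k'(X)\le416$.

For $x\le2X$ the second bound in \eqref{3f} follows from the first. For
$x\ge2X$ it follows from
\[
f_k'-1\le f_k'\log f_k'\le416\cdot\tfrac{10}3b^2(x/2)^{-2/3}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.un}]
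By Lemma~\ref{L.time} it suffices to compare two $\tau$-solutions
$(\rho_k,v_k)$ with data $v_0$. Fix $T>0$ and $0<x_0<\min(1,\sup v_0)$. Let
$b$ be a good scale with $b^3\le x_0$, and take $X$, $\sigma_k$, $f_k$ from
Lemma~\ref{L.match}. The letter $C$ denotes absolute constants.

The orderings $u_k=v_k(\sigma_k,\cdot)=f_k(v_0)$ are positive exactly on the
bounded interval $S=\{v_0>X\}$. By \eqref{1vol} and \eqref{3f},
\begin{equation}\label{3diff}
\int_S(u_1-u_2)\,d\F=0,\qquad |f_1(x)-f_2(x)|\le Cb^2x^{1/3}.
\end{equation}

We approximate $u_1$ and $u_2$ by finite systems. On $S$ let
$z_n=\min(n,\lceil nv_0\rceil/n)$. For large $n$ we have $X<z_n\le2v_0$ and
$z_n\ge\min(1,v_0)$. By \eqref{3diff} and dominated convergence,
$\int_S(f_1-f_2)(z_n)\to0$. So there are constants $\delta_k^n\ge0$, tending
to zero, such that the orderings
\[
u_k^n=\bigl(f_k(z_n)+\delta_k^n\bigr)\one_S,\qquad k=1,2,
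\]
have the same total volume. Dominated convergence also shows that
$u_k^n\to u_k$ in $\X$ and $u_1^n-u_2^n\to u_1-u_2$ in $L^1$.

The segment from $u_1^n$ to $u_2^n$ consists of the data
$F_\lambda(z_n)\one_S$, where
\[
F_\lambda=(1-\lambda)(f_1+\delta_1^n)+\lambda(f_2+\delta_2^n).
\]
For large $n$ and all $x>X$ we have $F_\lambda'\ge1$ and
$x-X\le F_\lambda(x)\le Cx$. Together with \eqref{3f} this gives
\[
|\D_\lambda F_\lambda'|=|f_2'-f_1'|\le Cb^2x^{-2/3}
\le Cb^2\bigl(F_\lambda^{1/3}\bigr)' .
\]
Integrating in $x$, we see that Proposition~\ref{P.stab} applies with
$L=Cb^2$. Since $v_0>b^3/16$ on $S$, we may take
\[
R_0=C\int_Sv_0^{1/3}\,d\F\le CE(b)/b .
\]
Thus $LR_0^2\le CE(b)^2$. All data on the segment lie between
$(\min(1,v_0)-x_0)_+$ and $Cv_0$. By Lemma~\ref{L.bounds}(b),
$R^\lambda(\tau)\ge c>0$ for $0<\tau\le T$, with $c$ independent of
$\lambda$, $n$ and $b$.

Now let $n\to\infty$ in \eqref{3stab}. By Proposition~\ref{P.comp} and
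Lemma~\ref{L.fin}, the finite systems with data $u_k^n$ converge to
$v_k(\sigma_k+\cdot,\cdot)$. Hence
\[
\|v_1(\sigma_1+\tau,\cdot)-v_2(\sigma_2+\tau,\cdot)\|\le\frac Cc\,E(b)^2,
\qquad0<\tau\le T .
\]
Finally let $b\to0$ along the sequence of Lemma~\ref{L.good}. Then
$\sigma_k\to0$, and Fatou's lemma gives $v_1(\tau,\cdot)=v_2(\tau,\cdot)$. By
Lemma~\ref{L.basic}, also $\rho_1=\rho_2$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.cd}]
By Proposition~\ref{P.comp}, every subsequence has a further subsequence that
converges in the stated sense to a solution with data $v_0$. By
Theorem~\ref{T.un} this solution is $v$. The last assertion follows because
$\omega$ is Lipschitz.
\end{proof}

\section{Measure-valued solutions}

To $v\in\X$ we associate the image $\nu$ of Lebesgue measure under $v$,
restricted to $(0,\infty)$. This is a bijection from $\X$ to $\M$, with
inverse
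\[
v(\F)=\inf\{y>0\mid\nu((y,\infty))\le\F\}.
\]

\begin{lemma}\label{L.top}
We have $v_n\to v$ in $\X$ if and only if $\nu_n\to\nu$ in $\M$.
\end{lemma}

\begin{proof}
Since $\int\zeta\omega\,d\nu=\int\zeta(v)\omega(v)\,d\F$, the forward
implication follows from dominated convergence along subsequences.
Conversely, suppose $\nu_n\to\nu$. The function $\one_{(y,\infty)}/\omega$ is
bounded, and continuous except at $y$. So
$\nu_n((y,\infty))\to\nu((y,\infty))$ whenever $y$ is not an atom of $\nu$,
and therefore $v_n\to v$ almost everywhere. As
$\int\omega(v_n)\to\int\omega(v)$, Scheff\'e's lemma gives convergence in
$\X$.
\end{proof}

\begin{prop}\label{P.weak}
Under this correspondence, the pairs $(\theta,\nu)$ described in
Theorem~\ref{T.meas} are exactly the solutions $(\theta,v)$ with data $v_0$.
\end{prop}

\begin{proof}
Let $(\theta,v)$ be a solution. The proof of Proposition~\ref{P.comp} shows
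that $v-v_0$ is continuous in time with values in $L^1$. So $v$ is continuous
in $\X$, and $\nu$ is continuous in $\M$. The conditions on $\theta$ follow
from Lemma~\ref{L.basic}. We obtain \eqref{1weak} by integrating
$\frac{d}{dt}\zeta(t,v(t,\F))$ in $t$ and $\F$; only a bounded range of $\F$
contributes.

Conversely, let $(\theta,\nu)$ be given, and let $v(t,\cdot)$ be the ordering
of $\nu_t$. Fix $0<t_1<t_2$. On $[t_1,t_2]$ the velocity $\theta v^{1/3}-1$
is negative near $v=0$ and grows sublinearly. So backward characteristics
from a compact subset of $(0,\infty)$ remain in a compact subset.

Let $\Phi_t(x)$ be the value at $t_2$ of the stopped solution that starts
from $x$ at time $t$. For $\eta\in C_c^\infty(0,\infty)$, the function
$\zeta(t,x)=\eta(\Phi_t(x))$ has compact support in
$[t_1,t_2]\times(0,\infty)$. It is Lipschitz, $\D_x\zeta$ is continuous, and
$\D_t\zeta=-(\theta x^{1/3}-1)\D_x\zeta$. Under mollification both
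derivatives converge in $L^1$ in time, uniformly in $x$. Using the continuity
of $\nu$ to cut off in time, we deduce from \eqref{1weak} that
\[
\int\eta\,d\nu_{t_2}=\int\eta\circ\Phi_{t_1}\,d\nu_{t_1}.
\]
Hence $v(t,\F)$, for $t\ge t_1$, is the stopped solution starting from
$v(t_1,\F)$. In particular $N$ is decreasing, so $N(t_1)<\infty$. The
relation $\theta R=N$ and Fubini's theorem now show that
$v(t_1+\cdot,\cdot)$ is a solution with data $v(t_1,\cdot)$.

As $t_1\to0$, these data converge to $v_0$ in $\X$. By
Proposition~\ref{P.comp}, a subsequence of these solutions converges to a
solution with data $v_0$. That solution is $v$, by the continuity of $v$ in
$\X$, and its mean field is $N/R=\theta$.
\end{proof}

Theorem~\ref{T.meas} is now a consequence of Theorems~\ref{T.ex} and
\ref{T.un}.

\section{Solutions that gain volume}

If $v_0\in\X$ and $N(0)<\infty$, then \eqref{1theta} implies \eqref{1vol} by
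Fubini's theorem. When $N(0)=\infty$ this is never true: any amount of volume
can enter at $t=0$ through the smallest particles.

\begin{theorem}
Let $v_0\in\X$ be positive everywhere, and let $\mu>0$. There is
$\theta\in L^1_\loc([0,\infty))$ such that the stopped solutions $v$ of
\eqref{1ode} starting from $v_0$ satisfy \eqref{1theta} almost everywhere,
and
\[
\int_0^\infty\bigl(v(t,\F)-v_0(\F)\bigr)\,d\F=\mu\qquad\text{for all $t>0$.}
\]
\end{theorem}

\begin{proof}
Let $(\rho_n,v_n)$ be the $\tau$-solution with data
$v_0^n=(v_0+\mu/n)\one_{(0,n)}$. Lemma~\ref{L.bounds}(b) applies uniformly,
with $\bar v=v_0+\mu$. As in the proof of Proposition~\ref{P.comp}, we pass
to a weak-$*$ limit $\rho$ and let $v$ be the stopped solution of
\eqref{2ode} starting from $v_0$. Then $v_n\to v$ wherever $v>0$.

By Fatou's lemma and Lemma~\ref{L.bounds}(a),
$\int_1^\infty v(\tau,\cdot)\le\mu+\int_1^\infty v_0$. So $v(\tau,\F)\to0$ as
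$\F\to\infty$. Suppose $N(\tau)=\infty$ for some $\tau>0$. As in
Lemma~\ref{L.basic} we get $\int_0^\tau\rho=0$, and then
$v(\tau,\cdot)\ge(2\tau/3)^{3/2}$ everywhere, which is impossible. Hence
$N(\tau)<\infty$.

Fix $\tau>0$ and $\F>N(\tau)$, and let $\tau_0\le\tau$ be the vanishing time
of $v(\cdot,\F)$. Then $v_n(\tau_0,\F)\to0$. Choose $P$ with
$v_0(P)<v_0(\F)$. Since gaps between existing particles increase,
$v_n(\tau_0,P)=0$ for large $n$. By \eqref{2tail},
$v_n(\tau,\cdot)\to0$ on $(\F,\infty)$. Thus
$v_n(\tau,\cdot)\to v(\tau,\cdot)$ almost everywhere, and these functions
vanish beyond $P$ for large $n$. Dominated convergence gives
\[
\int_0^\infty(v(\tau,\cdot)-v_0)
=\lim_{n\to\infty}\int_0^\infty(v_n(\tau,\cdot)-v_0)
=\lim_{n\to\infty}\int_0^\infty(v_0^n-v_0)=\mu .
\]
So $v$ is a $\tau$-solution when restarted at any positive time. By
Lemmas~\ref{L.basic} and \ref{L.time}, $\rho=R/N$ and
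$\int_0^\infty\rho=\infty$. The substitution $t=\int_0^\tau\rho$,
$\theta=1/\rho$ completes the proof, since $\int_0^t\theta=\tau$ is finite.
\end{proof}

\end{document}
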